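\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hex}{\mathbb{H}}

\title{Stretched exponentials for self-avoiding walks\\ pushed towards a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-avoiding walk attached to an impenetrable surface, and pushed at its top
plane with a force $u$, is known to have the free energy $\log\mu$ of a free
walk. We determine the correction to this limit. On the honeycomb lattice we use
recent estimates for unconfined walks to show that the partition function is
$\mu^n\exp(-u^{4/7}n^{3/7+o(1)})$, with the exponents predicted by Beaton,
Guttmann, Jensen and Lawler. On $\Z^d$, $d\ge5$, the stretched exponential is of
order $u^{2/3}n^{1/3}$ and we find its constant. For large $d$ we obtain an
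asymptotic formula, including a factor $n^{-1/6}$, and a central limit theorem
for the span.
\end{abstract}

\section{Introduction}

The tip of an atomic force microscope can compress a grafted polymer as well as
stretch it. A standard model for this experiment is a self-avoiding walk
\cite{MS} with a force conjugate to its extent above a surface.

We work on two kinds of lattice. On $\Z^d$ the \emph{height} of a vertex is its
$x_d$-coordinate. On the honeycomb lattice $\Hex$, taken as the dual of the
tiling by unit equilateral triangles, it is the coordinate along any fixed unit
vector. Walks are self-avoiding and are counted up to lattice translation. There
are $c_n$ walks with $n$ edges, and $\mu=\lim c_n^{1/n}$. The \emph{span}
$s(\omega)$ of a walk is the difference between its largest and smallest
heights, and the walk is \emph{positive} if no vertex is lower than the first.
When the force acts at the top plane the partition function is
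\begin{equation}
C_n(y)=\sum_{\omega\ \mathrm{positive},\ |\omega|=n}y^{s(\omega)},\qquad y=e^{-u},
\end{equation}
where $|\omega|$ is the number of edges. The walk is pushed if $u>0$.

Janse van Rensburg and Whittington \cite{JW} proved on $\Z^d$ that the limiting
free energy is unchanged if the force acts at the last vertex instead, and they
later included a surface interaction \cite{JW2}. Much is known about pulled
walks. They are ballistic at every force \cite{Beaton,IV}, and on $\Hex$ the
exponent of the free energy at small force has recently been found \cite{OA2}.
For pushed walks the result of \cite{JW} is $C_n(y)=\mu^ne^{o(n)}$, so the whole
effect of the force lies in the $o(n)$ term. Beaton, Guttmann, Jensen and Lawler
\cite{BGJL} predicted that in two dimensions
\begin{equation}\label{eq:BGJL}
C_n(y)\sim \mathrm{const}\times n^{3/16}\exp(-\mathrm{const}\times u^{4/7}n^{3/7})\,\mu^n .
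\end{equation}
Bradly and Owczarek \cite{BO1,BO2} give Monte Carlo evidence for the
corresponding span $n^{3/7}$, and expect $n^{1/3}$ in high dimensions. An
asymptotic formula is known for Dyck paths (it is due to McKay, see
\cite{Guttmann}). We know of no published proof of these exponents for
self-avoiding walks.

In this paper we prove, for $u>0$, that
\[
\frac{C_n(y)}{\mu^n}=
\begin{cases}
\exp\big[-u^{4/7}n^{3/7+o(1)}\big] & \text{on }\Hex,\\[2pt]
\exp\big[-(\frac32+o(1))(\pi\sigma u)^{2/3}n^{1/3}\big] & \text{on }\Z^d,\ d\ge5,\\[2pt]
(\Gamma(y)+o(1))\,n^{-1/6}\exp\big[-\frac32(\pi\sigma u)^{2/3}n^{1/3}\big] & \text{on }\Z^d,\ d\text{ large},
\end{cases}
\]
where $\sigma^2$ is the diffusion constant of one coordinate of the free walk.
In each case we also determine the span. Sections \ref{sec:slab}--\ref{sec:lace}
concern walks in a slab, and the force is applied in Section \ref{sec:force}.
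The results on $\Hex$ use two estimates for unconfined walks from the preprint
\cite{OA1}. The results on $\Z^d$ do not depend on it.

\section{Walks confined to a slab}\label{sec:slab}

Let $r_n(w)$ be the number of $n$-edge walks with span at most $w$, and let
$p_n(w)$ be the number of these which are positive. We take $w$ large, and $c$
and $C$ denote positive constants independent of $n$ and $w$. Since
$r_{n+m}(w)\le r_n(w)r_m(w)$, the limit $\mu_w=\lim r_n(w)^{1/n}$ exists and
$r_n(w)\ge\mu_w^n$. Put
\[
g(w)=\log\mu-\log\mu_w .
\]
On $\Z^d$ it is known that $g(w)$ decreases strictly to zero \cite{HW}. The
scaling theory of Daoud and de Gennes \cite{DG} predicts that it has order
$w^{-1/\nu}$, where $\nu$ is the metric exponent. If $g(w)>0$ then, for fixed $w$,
\begin{equation}\label{eq:tail}
\sum_{n\ge m}r_n(w)\mu^{-n}=e^{-(g(w)+o(1))m}\qquad(m\to\infty).
\end{equation}
The first lemma lets us attach a confined walk to the surface.

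\begin{lemm}\label{lem:attach}
$\mu_w^{2n}\le(2n+1)\,p_n(w)\max_{0\le j\le n}r_j(w)r_{n-j}(w)$.
\end{lemm}
\begin{proof}
Cut a walk counted by $r_{2n}(w)$ at its first lowest vertex, for which there
are $2n+1$ positions, and reverse the first part. This gives two positive walks
of span at most $w$, with lengths $n+j$ and $n-j$ for some $0\le j\le n$. Now
use $p_{n+j}\le p_nr_j$, $p_{n-j}\le r_{n-j}$ and $r_{2n}\ge\mu_w^{2n}$.
\end{proof}

\section{Confined walks on the honeycomb lattice}\label{sec:hex}

We quote the following from the main theorem and section 3 of \cite{OA1}.
\begin{itemize}
\item[(H1)] Fix $\delta>0$. Call an $n$-edge walk \emph{regular} if its diameter
is at most $n^{3/4+\delta}$ and, for every $t\in[1,n]$, at least
$n^{1-\delta}t^{-4/3}$ discs of radius $t$ are needed to cover its vertices.
The fraction of irregular walks is $O(n^{-k})$ for every $k$.
\item[(H2)] The sum of $\mu^{-|\omega|}$ over walks from a given vertex which
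stay in a box of side $R$ is at most $C(1+R)^C$. In particular
$c_n\le C(1+n)^C\mu^n$.
\end{itemize}
Hence at most $n^{-4}\mu^n$ walks with $n$ edges are irregular, for large $n$.
The next lemma begins by showing that narrow walks are rare. For the three
lattice orientations of the strip this is also noted in \cite{OA1}.

\begin{lemm}\label{lem:hexupper}
For each $\epsilon>0$, all large $w$ and all $n$,
$r_n(w)\le w^C\mu^n\exp(-nw^{-4/3-\epsilon})$.
\end{lemm}
\begin{proof}
Let $N=\lceil w^{4/3+\epsilon}\rceil$. A regular $N$-edge walk of span at most
$w$ lies in a $w\times N^{3/4+\delta}$ rectangle, so it can be covered by
$1+N^{3/4+\delta}/w=w^{3\epsilon/4+O(\delta)}$ discs of radius $w$. Regularity
requires $w^{\epsilon-O(\delta)}$ discs. For small $\delta$ and large $w$ there
is therefore no such walk, and $r_N(w)\le e^{-2}\mu^N$. Cut an $n$-edge walk
into pieces of length $N$, and apply (H2) to the remainder.
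\end{proof}

For a bound in the other direction we construct long walks in the strip. A
\emph{port} is the midpoint of an edge of the tiling. A walk extended by
half-edges so that it joins two ports is given weight $\mu^{-v}$, where $v$ is
its number of vertices. Let $A_R$ and $B_R$ be the total weights of such walks,
in a strip of $R$ rows of triangles, from a given bottom port to the bottom and
to the top respectively. Duminil-Copin and Smirnov \cite{DCS} showed that
\[
\cos(3\pi/8)A_R+B_R\le1,\qquad B_R\ge c/R .
\]
In an equilateral triangle of odd side $R$ their identity reads
$\cos(3\pi/8)A+\cos(\pi/8)D=1$. Here the walks start at the midpoint of the
base, $A$ is the weight of those returning to the base and $D$ is the weight of
those reaching the other two sides. Since $A\le A_R$ we have
\begin{equation}\label{eq:triangle}
D\ge B_R\ge c/R .
\end{equation}
This comparison, and the idea of joining walks across triangles, come from
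Glazman and Manolescu \cite{GM}.

\begin{lemm}\label{lem:block}
Let $\epsilon>0$, let $R$ be large and odd, and let $\mathbf e$ be a unit normal
to a line of the tiling. Let $\mathbf v$ be either of the vectors of length
$\sqrt3R$ at $60^\circ$ to $\mathbf e$. For each port $a$ on the line there is a
set of walks from $a$ to $a+\mathbf v$ of total weight at least $R^{-9}$. Each
has at least $R^{4/3-\epsilon}$ edges, has diameter at most $3R$, and has its
vertices strictly between the lines normal to $\mathbf e$ through its two ends.
\end{lemm}
\begin{proof}
Use coordinates in which $\mathbf e=(0,1)$, $a=(R/2,0)$ and
$\mathbf v=(3R/2,h)$, where $h=\sqrt3R/2$. Consider the triangle with corners
$(0,0)$, $Q=(R,0)$ and $O=(R/2,h)$. By (\ref{eq:triangle}) and symmetry there is
a port $b$ on $QO$ such that the walks from $a$ to $b$ in the triangle have
weight at least $cR^{-2}$.

Each of these walks has diameter at least $R/3$, and at least $R/3$ edges. If it
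has fewer than $R^{4/3-\epsilon}$ edges it is irregular, provided that $\delta$
is small. Such walks have total weight at most
$\sum_{m\ge R/3}m^{-4}=O(R^{-3})$, and we discard them.

Follow one of the remaining walks by the reflection in $QO$ of another, traversed
backwards. This gives a walk from $a$ to $a'=(5R/4,h/2)$ inside a rhombus, and
$a'$ is the midpoint of a side of the rhombus. Follow one such walk by the image
of another under the half-turn about $a'$, again traversed backwards. The result
ends at $(2R,h)=a+\mathbf v$. Both maps preserve the tiling. The four pieces lie
in triangles with disjoint interiors, and these form a parallelogram of diameter
$\sqrt7R$ between the two lines. The total weight is at least
$(cR^{-2})^4\ge R^{-9}$.
\end{proof}

\begin{theo}\label{th:hexgap}
On $\Hex$, for every orientation of the strip, $g(w)=w^{-4/3+o(1)}$.
\end{theo}
\begin{proof}
Lemma \ref{lem:hexupper} gives $g(w)\ge w^{-4/3-\epsilon}$. Let $R$ be the
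largest odd integer with $10R\le w$. Of the six choices of $\mathbf e$ take one
within $30^\circ$ of the direction of the strip. Then one of the two vectors
$\mathbf v$ increases the height and the other decreases it.

Concatenate $k$ walks from Lemma \ref{lem:block}, using the decreasing vector
when the current height exceeds the initial height and the increasing vector
otherwise. The junctions stay within $\sqrt3R$ of the initial height, so the
span is at most $2(\sqrt3+3)R\le w$. The pieces occupy disjoint strips normal to
$\mathbf e$, so the result is self-avoiding and determines its pieces. Hence
\[
R^{-9k}\le\sum_{n\ge kR^{4/3-\epsilon}}r_n(w)\mu^{-n}.
\]
Letting $k\to\infty$ in (\ref{eq:tail}) gives $g(w)\le9R^{-4/3+\epsilon}\log R$.
\end{proof}

\section{Confined walks in five or more dimensions}\label{sec:five}

Let $c_n(x)$ count the $n$-edge walks in $\Z^d$ from $0$ to $x$. Put
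$z_c=1/\mu$, $G_z(x)=\sum_nc_n(x)z^n$ and $G=G_{z_c}$. For $d\ge5$ Hara and
Slade \cite{HS} proved that $c_n\mu^{-n}$ has a finite positive limit, that
$\mathsf B=\sum_xG(x)^2$ is finite, and that a uniform $n$-edge walk, scaled by
$n^{-1/2}$, converges in distribution to Brownian motion. Let $\sigma^2$ be the
variance at time $1$ of a coordinate $X$ of the limit, and put
\[
\kappa=\pi^2\sigma^2/2 .
\]
We use two standard consequences of the eigenfunction expansion in an interval.
As $T\to\infty$, for fixed $0<\eta<1/10$,
\begin{align}
P\big(\max\nolimits_{[0,T]}X-\min\nolimits_{[0,T]}X\le1\big)&=e^{-(\kappa+o(1))T},\label{eq:bm1}\\
P\big(\max\nolimits_{[0,T]}|X|<\tfrac12-\eta,\ 0<X_T<\eta\big)&=e^{-(\kappa(1-2\eta)^{-2}+o(1))T}.\label{eq:bm2}
\end{align}

\begin{lemm}\label{lem:fiveupper}
For each $0<\epsilon<\kappa$, all large $w$ and all $n$,
$r_n(w)\le C\mu^ne^{-(\kappa-\epsilon)n/w^2}$.
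\end{lemm}
\begin{proof}
Let $N=\lceil Tw^2\rceil$. As $w\to\infty$, $r_N(w)/c_N$ tends to the
probability in (\ref{eq:bm1}). Since $c_N\le C\mu^N$, we can fix $T$ so large
that $r_N(w)\le\mu^Ne^{-(\kappa-\epsilon)N/w^2}$ for all large $w$. Cut an
$n$-edge walk into pieces of length $N$ and a remainder.
\end{proof}

For the converse we join pieces without requiring them to avoid each other, and
then erase a loop at each junction. Loop erasure was used to bound $\mu$ from
below in \cite{HSS}, and the use of $\mathsf B$ to pay for an intersection is
familiar from section 1.5 of \cite{MS}.

\begin{theo}\label{th:fivegap}
On $\Z^d$ with $d\ge5$, $\lim_{w\to\infty}w^2g(w)=\kappa$.
\end{theo}
\begin{proof}
Lemma \ref{lem:fiveupper} gives $\liminf w^2g(w)\ge\kappa$. Let
$N=\lceil Tw^2\rceil$, and let $\mathcal F_+$ be the set of $N$-edge walks from
the origin such that, for all $i$,
\[
|x_d(\omega_i)|<(\tfrac12-\eta)w,\qquad 0<x_d(\omega_N)<\eta w,\qquad
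\big|x_1(\omega_i)/\sqrt N-i/N\big|<\eta .
\]
Let $\mathcal F_-$ be its reflection in $x_d=0$. As $w\to\infty$,
$|\mathcal F_+|/c_N$ tends to the probability in (\ref{eq:bm2}) multiplied by a
positive number which does not depend on $T$. Also $c_N\ge\mu^N$. Given
$\epsilon>0$, for every small $\eta$ we can therefore fix $T$ so that
$|\mathcal F_\pm|\mu^{-N}\ge\mathsf Be^{-(\kappa+\epsilon)T}$ for all large $w$.

Concatenate $k$ pieces, starting at the origin. Take the next piece from
$\mathcal F_-$ if the current height is positive and from $\mathcal F_+$
otherwise. The junctions have heights in $(-\eta w,\eta w)$, so each of the
$|\mathcal F_+|^k$ resulting paths has span at most $w$. The condition on $x_1$
implies that only consecutive pieces can meet. It also implies that if vertex
$i$ of a piece is vertex $i'$ of the next, then $(N-i)+i'<3\eta N$.

At each junction take the smallest such $i$, and erase the last $N-i$ edges of
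the earlier piece and the first $i'$ edges of the later one. These erasures do
not overlap, and they leave a self-avoiding walk with at least $(1-3\eta)kN$
edges. Each erased loop is a pair of walks with opposite displacements, and all
such pairs together have weight $\mathsf B$ when every edge has weight $z_c$.
The walk and the list of erased pairs determine the original path, since the
erased lengths locate the junctions. Hence
\[
\big(\mathsf Be^{-(\kappa+\epsilon)T}\big)^k\le
\mathsf B^{k-1}\sum_{n\ge(1-3\eta)kN}r_n(w)\mu^{-n}.
\]
By (\ref{eq:tail}), $w^2g(w)\le(\kappa+\epsilon)/(1-3\eta)$ for all large $w$.
Both $\epsilon$ and $\eta$ can be arbitrarily small.
\end{proof}

\section{Confined walks in high dimensions}\label{sec:lace}

To find $C_n(y)$ up to a factor $1+o(1)$ we need $p_n(w)$ to the same accuracy
when $n$ has order $w^3$. We use the lace expansion of Brydges and Spencer
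\cite{BS}, with a finite memory as in \cite{Slade87}. The following facts can be
found in chapter 5 of \cite{MS} and chapters 3--5 of \cite{Slade}. A \emph{path}
is a nearest-neighbour walk from the origin, not necessarily self-avoiding. For
$\tau\le\infty$, let $K_\tau(\omega)$ be the indicator that
$\omega_a\ne\omega_b$ whenever $0<b-a\le\tau$.
\begin{itemize}
\item[(L1)] There are weights $J_\tau$, invariant under reversal and lattice
symmetries, such that
$K_\tau(\omega)=\sum_{m=1}^nJ_\tau(\omega[0,m])K_\tau(\omega[m,n])$ when
$|\omega|=n\ge1$. We have $J_\tau(\omega)=1$ if $|\omega|=1$, and
$J_\tau(\omega)=J_\infty(\omega)$ if $|\omega|\le\tau$.
\item[(L2)] The sum over paths with $|\omega|\ge2$, weighted by $|J_\tau|$, is
bounded by a sum of diagrams indexed by $N\ge1$. For $N=1$ the path is a walk
closed by one more edge, with at most $\tau$ edges in all. For $N\ge2$ it
consists of $2N-1$ walks with at most $\tau$ edges each, and $N+1$ specified
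ones are non-empty. If these walks have generating functions $f_a(x)$, the
diagram is at most $\|f_a\|_\infty\prod_{b\ne a}\|f_b\|_2$ for any choice of $a$.
\item[(L3)] With $H=G-\delta_0$, $\|H\|_2\to0$ as $d\to\infty$. For large $d$
and $0\le z<z_c$ the Fourier transform satisfies
$|\hat G_z(k)|\le C(1-d^{-1}\sum_a\cos k_a)^{-1}$, with $C$ independent of $d$.
\end{itemize}
Write $j(\omega)=J_\infty(\omega)z_c^{|\omega|}$, and let $h=h(\omega)$ be the
height of the last vertex of $\omega$. Recall that $d\le\mu\le2d$.

\begin{lemm}\label{lem:moments}
There are numbers $\epsilon_d\to0$ such that, for large $d$, for all $\tau$ and
for $0\le z\le2^{1/\tau}z_c$,
\begin{equation}\label{eq:mom}
\sup_x\sum_nn^{20}c_n(x)z_c^n\le\epsilon_d,\qquad
\sum_{|\omega|\ge2}|J_\tau(\omega)|\,|\omega|^{20}z^{|\omega|}\le\epsilon_d .
\end{equation}
Moreover $\sum_{|\omega|\ge1}j(\omega)=1$ and
\begin{equation}\label{eq:spanmom}
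\sum_{|\omega|\ge2}|j(\omega)|\,s(\omega)^{20}\le2\epsilon_dz_c .
\end{equation}
\end{lemm}
\begin{proof}
Call the supremum $\beta$. An $n$-edge walk can be cut into $21$ pieces, the
first non-empty, in at least $n^{20}/20!$ ways. Hence
$\beta\le20!\,\|H\|_2\|G^{*20}\|_2$, where $*$ denotes convolution. The average
of $(1-d^{-1}\sum\cos k_a)^{-40}$ over $k$ is finite for $d>80$, and is
non-increasing in $d$ by Jensen's inequality. So $\beta\to0$ by (L3) and
Parseval's identity.

For $m\le\tau$ we have $z^m\le2z_c^m$. The diagram $N=1$ therefore contributes
at most $2^{22}\beta$ to the second sum. For $N\ge2$ use
$|\omega|^{20}\le(2N-1)^{19}\sum_an_a^{20}$, where the $n_a$ are the lengths of
the pieces, and put the supremum norm on piece $a$. The contribution is at most
$(2N-1)^{20}2^{2N-1}\beta\|H\|_2^N(1+\|H\|_2)^{N-2}$. The sum over $N$ is
$O(\beta)$, which proves (\ref{eq:mom}).

By (L1), $\sum_nc_nz^n=(1-\sum_\omega J_\infty(\omega)z^{|\omega|})^{-1}$. This
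diverges as $z\uparrow z_c$, so $\sum j=1$. The spans of a path in the $d$
coordinate directions add up to at most $|\omega|$. By symmetry the sum in
(\ref{eq:spanmom}) is thus at most $\epsilon_d/d$.
\end{proof}

From now on $d$ is large and fixed. Functions on $\{0,\dots,w\}$ carry the
$\ell^2$ norm and are extended by zero to $\Z$, and $\nabla f(e)=f(e)-f(e-1)$.
Put $T_\omega f(i)=f(i+h)$ if $\omega$, started at height $i$, keeps its heights
in $[0,w]$, and $T_\omega f(i)=0$ otherwise. Then $\|T_\omega\|\le1$. Define
\[
F(z)=I-\sum_\omega J_w(\omega)z^{|\omega|}T_\omega,\qquad
L=I-\sum_\omega j(\omega)T_\omega,\qquad M=\sum_\omega|\omega|j(\omega)T_\omega .
\]
These matrices are symmetric, by reversal. The memory in $F$ is $w$, so $F$ is
analytic for $|z|<2^{1/w}z_c$. By (L1),
\begin{equation}\label{eq:Q}
F(z)^{-1}=\sum_nQ_nz^n,\qquad Q_n=\sum_{|\omega|=n}K_w(\omega)T_\omega .
\end{equation}
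For $t=O(w^{-2})$ we have, in operator norm,
\begin{equation}\label{eq:taylor}
F(z_ce^t)=L-tM+O(w^{-4}),\qquad -z_ce^tF'(z_ce^t)=M+O(w^{-2}).
\end{equation}
Indeed paths with more than $w$ edges contribute $O(w^{-19})$ by (\ref{eq:mom}),
and for the others $J_w=J_\infty$ and we can expand $e^{t|\omega|}$. We write
$L_+,M_+$ for the operators obtained on replacing $[0,w]$ by $[0,\infty)$, and
$L_0,M_0$ for those with no constraint.

\begin{lemm}\label{lem:form}
(i) $\langle f,Lf\rangle\ge0.9\,z_c\|\nabla f\|^2$ for all $f$.

(ii) There is a solution of $L_+U=0$ with $U(0)>0$ of the form
$U(i)=i+\ell/2+b(i)$, $i\ge0$, where $\ell$ is a constant and
$b(i)=O((1+i)^{-9})$.
\end{lemm}
\begin{proof}
Let $\chi(i,\omega)$ be the indicator that $\omega$, started at height $i$,
leaves $[0,w]$. Since $\sum j=1$ and $j$ is invariant under reflection,
\[
\langle f,Lf'\rangle=\sum_\omega j(\omega)\sum_{i\in\Z}
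\Big\{\tfrac12[f(i+h)-f(i)][f'(i+h)-f'(i)]+\chi(i,\omega)f(i)f'(i+h)\Big\}.
\]
One-edge paths contribute $z_c\langle\nabla f,\nabla f'\rangle$. The term with
$\chi$ matters only if both ends of the path are in $[0,w]$ and the path visits
height $-1$ or $w+1$. In that case write $f(i)$ and $f'(i+h)$ as telescoping
sums starting from that height. Each expression in braces is then a combination
of products $\nabla f(e)\nabla f'(e')$, with coefficients of modulus at most
$3/2$, in which $[e-1,e]$ and $[e'-1,e']$ are among the $s(\omega)$ intervals
crossed by the path. A given interval is crossed for $s(\omega)$ values of $i$.
By (\ref{eq:spanmom}),
\begin{equation}\label{eq:E}
\langle f,Lf'\rangle=z_c\langle\nabla f,(I+E)\nabla f'\rangle,\qquad
\sum_{e'}|E(e,e')|(1+|e-e'|)^{10}\le3\epsilon_d ,
\end{equation}
and the same bound holds for column sums. Thus $\|E\|\le3\epsilon_d$, which
gives (i).

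On $[0,\infty)$ the same argument gives (\ref{eq:E}) for $L_+$, with a matrix
$E_+$ indexed by $e\ge0$, when $f$ has finite support and $f'$ grows at most
linearly. A path with $s(\omega)\le e$ which crosses $[e-1,e]$ cannot reach
height $-1$, and it contributes $j(\omega)h^2/(2z_c)$ to the sum of row $e$.
Therefore
\[
\sum_{e'}E_+(e,e')=\theta+\rho(e),\qquad
\theta=\sum_{|\omega|\ge2}\frac{j(\omega)h^2}{2z_c},\qquad
|\rho(e)|\le4\epsilon_d(1+e)^{-10}.
\]
By (\ref{eq:E}), $E_+$ has norm at most $3\epsilon_d$ on the space with norm
$\sup_e(1+e)^{10}|v(e)|$. Hence $v=1-(I+E_+)^{-1}\rho$ satisfies
$|v(e)-1|\le5\epsilon_d(1+e)^{-10}$, and $(I+E_+)v$ is the constant $1+\theta$.
Put $U(i)=\sum_{e=0}^iv(e)$. This has the stated form, and
$\langle f,L_+U\rangle=z_c(1+\theta)\sum_e\nabla f(e)=0$ for every $f$ with
finite support.
\end{proof}

We use $U$ to correct a sine wave near the two walls. Put
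$\bar m=\sum|\omega|j(\omega)$ and
\[
k=\frac{\pi}{w+\ell},\qquad t_0=\frac{z_c(1+\theta)k^2}{\bar m},\qquad
\psi(i)=\sin\big(k(i+\ell/2)\big)+kb(i)+kb(w-i).
\]
By Lemma \ref{lem:moments}, $|\theta|\le\epsilon_d$, $|\bar m-1|\le\epsilon_d$
and $\|M\|\le1+2\epsilon_d$.

\begin{lemm}\label{lem:quasi}
With $z_0=z_ce^{t_0}$ we have $\|F(z_0)\psi\|=O(w^{-3})$.
\end{lemm}
\begin{proof}
Since $\|\psi\|=O(w^{1/2})$, by (\ref{eq:taylor}) it is enough to bound
$(L-t_0M)\psi$. As $\psi(w-i)=\psi(i)$, we consider $0\le i\le w/2$. Paths with
more than $w/4$ edges contribute $O(w^{-19})$. So, with an error $O(w^{-10})$ at
each such $i$, we may omit the term $kb(w-\cdot)$ and replace $L,M$ by $L_+,M_+$.

Put $\Lambda(i)=i+\ell/2$ and $S=\sin(k\Lambda)$ on all of $\Z$. From
$L_+(\Lambda+b)=0$ and $L_0\Lambda=0$ we obtain, on $i\ge0$,
\begin{align*}
(L_+-t_0M_+)(S+kb)={}&(L_0-t_0M_0)S+(L_+-L_0)(S-k\Lambda)\\
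&-t_0(M_+-M_0)S-t_0kM_+b .
\end{align*}
Now $L_0S=(1-\sum j(\omega)\cos kh)S=(z_c(1+\theta)k^2+O(k^4))S$ and
$M_0S=(\bar m+O(k^2))S$. The first term on the right is therefore $O(k^4)$.

At height $i$ the operators $L_+-L_0$ and $M_+-M_0$ involve only paths with
$s(\omega)>i$, and for these $|\Lambda(i+h)|\le Cs(\omega)$. Using
$|S-k\Lambda|\le|k\Lambda|^3$, $|S|\le|k\Lambda|$, the decay of $b$ and
(\ref{eq:mom}), we see that the other three terms are $O(k^3(1+i)^{-9})$.
Summing the squares over $i$ completes the proof.
\end{proof}

\begin{theo}\label{th:slab}
There is a $d_0$ such that, for each $d\ge d_0$, there are constants $\alpha>0$
and $\ell$ with
\[
p_n(w)=\frac{\alpha+o(1)}{w}\,\mu^n\exp\Big(-\frac{\kappa n}{(w+\ell)^2}\Big)
\]
as the integer $w\to\infty$, uniformly for $n/w^3$ in compact subsets of
$(0,\infty)$.
\end{theo}
\begin{proof}
We first locate the pole of (\ref{eq:Q}). One-edge paths contribute to $-F'(z)$
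a matrix which differs from $2dI$ by at most $4$ in norm, and the other paths
contribute at most $2d\epsilon_d$. Hence, for $|z|,|z'|<2^{1/w}z_c$,
\begin{equation}\label{eq:lip}
F(z)=F(z')+2d(z'-z)(I+\mathcal E),\qquad\|\mathcal E\|\le1/4 .
\end{equation}
Put $\gamma=z_c\pi^2/w^2$. The second eigenvalue of the form $\|\nabla f\|^2$ is
$2-2\cos(2\pi/(w+2))$, so the second eigenvalue of $L$ is at least $3.5\gamma$
by Lemma \ref{lem:form}(i). Since $t_0\|M\|\le1.1\gamma$, that of $F(z_0)$ is at
least $2\gamma$. By Lemma \ref{lem:quasi} and $\|\psi\|^2\sim w/2$, the matrix
$F(z_0)$ has an eigenvalue which is $O(w^{-7/2})$, and this must be the lowest.

By (\ref{eq:lip}) the lowest eigenvalue vanishes at a real point
$z_*=z_0+O(w^{-7/2})$. At $z_*$ all other eigenvalues are at least $\gamma$, and
$\|F(z_*)\psi\|=O(w^{-3})$. Let $\phi$ be a unit null vector of $F(z_*)$, and
write $\psi=a\phi+\xi$ with $\xi\perp\phi$. Then $\|\xi\|=O(w^{-1})$ and
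$\langle\xi,F(z_*)\xi\rangle=O(w^{-4})$. As $\|L-F(z_*)\|=O(w^{-2})$, Lemma
\ref{lem:form}(i) gives $\xi(0)^2\le\|\nabla\xi\|^2=O(w^{-4})$. We also have
$a^2\sim w/2$, $\psi(0)\sim\pi U(0)/w$ and $\sum_i\psi(i)\sim2w/\pi$. Thus
\begin{equation}\label{eq:amp}
\phi(0)\sum_i\phi(i)\sim4U(0)/w .
\end{equation}
For each fixed path $\langle\phi,T_\omega\phi\rangle\to1$. So
$\langle\phi,-z_*F'(z_*)\phi\rangle\to\bar m$, by (\ref{eq:taylor}) and
dominated convergence.

Next we extract the coefficients. Let $|z|\le z_*+\gamma/(4d)$ and
$\zeta=2d(z_*-z)\ne0$. Then $\mathrm{Re}\,\zeta\ge-\gamma/2$, so
$|\lambda+\zeta|\ge|\zeta|$ for every eigenvalue $\lambda$ of $F(z_*)$. By
(\ref{eq:lip}), $F(z)$ is invertible and $\|F(z)^{-1}\|\le4/(3|\zeta|)$. The
only singularity of $F^{-1}$ in this disc is therefore a simple pole at $z_*$,
with residue $\phi\phi^{T}/\langle\phi,F'(z_*)\phi\rangle$. Cauchy's formula
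gives, for all $n$,
\begin{equation}\label{eq:Qn}
Q_n=z_*^{-n}\Big[\frac{\phi\phi^{T}}{\bar m+o(1)}+O\big(w^2e^{-cn/w^2}\big)\Big].
\end{equation}
When $n$ has order $w^3$ we have $z_*^{-n}\sim\mu^ne^{-t_0n}$. By (\ref{eq:amp})
the number of $n$-edge paths from height $0$ which stay in the slab and have
$K_w=1$ is then
\begin{equation}\label{eq:memory}
\sum_iQ_n(0,i)\sim\frac{\alpha}{w}\,\mu^ne^{-t_0n},\qquad\alpha=\frac{4U(0)}{\bar m}.
\end{equation}

It remains to show that almost all these paths are self-avoiding. Suppose that
$\omega_p=\omega_q$ with $p<q$, so that $q-p>w$. Then $\omega[q-w,q]$ is
self-avoiding, and both its ends are determined by $\omega[0,q-w]$. By
(\ref{eq:mom}) it can be chosen in at most $w^{-20}\mu^w\le2w^{-20}z_*^{-w}$
ways. By (\ref{eq:Qn}), for every $m$, at most $w^3z_*^{-m}$ paths in the slab
with $m$ edges and $K_w=1$ start at a given vertex. Apply this to
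$\omega[0,q-w]$ and $\omega[q,n]$ and sum over $p$ and $q$. The number of
self-intersecting paths is at most $2n^2w^{-14}z_*^{-n}=O(w^{-8})z_*^{-n}$,
which is negligible.

So $p_n(w)$ is given by (\ref{eq:memory}), where $t_0=\kappa'/(w+\ell)^2$ for a
constant $\kappa'$. At $n=w^3$, Lemmas \ref{lem:attach} and \ref{lem:fiveupper}
and Theorem \ref{th:fivegap} give $p_n(w)=\mu^ne^{-(\kappa+o(1))w}$. Hence
$\kappa'=\kappa$.
\end{proof}

\section{Walks pushed at their top plane}\label{sec:force}

Give a positive $n$-edge walk the probability $y^{s}/C_n(y)$. In the next two
theorems $\delta>0$ and $u_0>0$ are fixed, and $u$ may depend on $n$. We use two
simple bounds. First, $C_n(y)\ge e^{-uw}p_n(w)$ for every $w$. Second, the walks
with span in $(w-1,w]$ contribute at most $e^{u_0}e^{-uw}r_n(w)$, and only the
integers $w\le n$ are needed. By Lemmas \ref{lem:hexupper} and
\ref{lem:fiveupper}, the spans below any fixed bound contribute
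$O(\mu^ne^{-cn})$ and can be ignored.

\begin{theo}\label{th:hex}
On $\Hex$, for $n^{-3/4+\delta}\le u\le u_0$,
\[
C_n(e^{-u})=\mu^n\exp\big(-u^{4/7}n^{3/7+o(1)}\big).
\]
The span is $(n/u)^{3/7}n^{o(1)}$, both in probability and in mean.
\end{theo}
\begin{proof}
Put $w_n=(n/u)^{3/7}$ and $V=u^{4/7}n^{3/7}$, so that
$V=uw_n=nw_n^{-4/3}\ge n^{4\delta/7}$. Let $\epsilon<\delta/2$ be small and
positive. Lemma \ref{lem:attach} and (H2) give
$p_n(w_n)\ge n^{-C}\mu^ne^{-2ng(w_n)}$. By Theorem \ref{th:hexgap},
$C_n(y)\ge\mu^n\exp(-Vn^{\epsilon})$ for large $n$.

Write $w=xw_n$. By Lemma \ref{lem:hexupper}, the spans in $(w-1,w]$ contribute
at most
\[
n^C\mu^n\exp\big[-V(x+n^{-\epsilon}x^{-4/3})\big].
\]
Summing over $w$ gives $C_n(y)\le n^{C}\mu^n\exp(-Vn^{-\epsilon})$, and the
formula follows. If $x\notin[n^{-3\epsilon},n^{3\epsilon}]$, the contribution is
at most $n^C\mu^n\exp(-Vn^{3\epsilon})$. Such spans therefore have probability
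at most $e^{-n^c}$. Since $s\le n$, this also determines the mean.
\end{proof}

\begin{theo}\label{th:five}
On $\Z^d$ with $d\ge5$, for $n^{-1/2+\delta}\le u\le u_0$,
\[
C_n(e^{-u})=\mu^n\exp\big[-(\tfrac32+o(1))(\pi\sigma u)^{2/3}n^{1/3}\big].
\]
With $w_n=(\pi^2\sigma^2n/u)^{1/3}$, the ratio $s/w_n$ tends to $1$ in
probability and in mean.
\end{theo}
\begin{proof}
Put $V=uw_n=(\pi\sigma u)^{2/3}n^{1/3}\ge cn^{2\delta/3}$. For $w=xw_n$ we have
\[
uw+\kappa n/w^2=V\Phi(x),\qquad\Phi(x)=x+1/(2x^2),
\]
and $\Phi$ has its unique minimum $3/2$ at $x=1$. Lemmas \ref{lem:attach} and
\ref{lem:fiveupper} and Theorem \ref{th:fivegap} give
$p_n(w)\ge cn^{-1}\mu^ne^{-(\kappa+3\epsilon)n/w^2}$ for each small $\epsilon>0$
and large $w$. Taking $w=\lceil w_n\rceil$ gives
$C_n(y)\ge\mu^ne^{-(3/2+o(1))V}$. By Lemma \ref{lem:fiveupper},
\begin{equation}\label{eq:term}
e^{-uw}r_n(w)\le C\mu^n\exp[-(1-\epsilon/\kappa)V\Phi(x)] .
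\end{equation}
Summing over $w\le n$ gives the matching upper bound. For fixed $\eta>0$ and
small enough $\epsilon$, it also shows that $|s/w_n-1|>\eta$ has probability at
most $e^{-cV}$. Since $s\le n$, the convergence in mean follows.
\end{proof}

\begin{theo}\label{th:sharp}
Let $d\ge d_0$ and fix $y=e^{-u}<1$. With $\alpha$ and $\ell$ as in Theorem
\ref{th:slab},
\[
C_n(y)\sim\Gamma(y)\,n^{-1/6}\exp\big[-\tfrac32(\pi\sigma u)^{2/3}n^{1/3}\big]\mu^n,
\qquad
\Gamma(y)=\alpha\sqrt{\frac{2\pi}{3}}\;\frac{(1-y)\,y^{-\ell}}{(\pi\sigma u)^{1/3}} .
\]
Moreover $(s-w_n)/\sqrt{w_n/(3u)}$ converges in distribution to a standard
normal variable.
\end{theo}
\begin{proof}
Keep the notation of the previous proof. Since $y^s=(1-y)\sum_{w\ge s}y^w$,
\begin{equation}\label{eq:sum}
C_n(y)=(1-y)\sum_{w\ge0}y^wp_n(w).
\end{equation}
The terms with $|w/w_n-1|>1/2$ are negligible, by (\ref{eq:term}) and Theorem
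\ref{th:five}. By Theorem \ref{th:slab} each of the others is, uniformly,
\[
(1+o(1))\,\alpha(1-y)y^{-\ell}\mu^n\,w^{-1}\exp\big[-V\Phi\big((w+\ell)/w_n\big)\big].
\]
Since $\Phi''(1)=3$, these terms have a Gaussian profile centred at $w_n-\ell$,
with variance $w_n^2/(3V)=w_n/(3u)\to\infty$. By Laplace's method their sum is
asymptotic to $\alpha(1-y)y^{-\ell}\mu^n\sqrt{2\pi/(3V)}\,e^{-3V/2}$, which is
the stated formula.

After normalisation, the terms of (\ref{eq:sum}) give the law of $s+Z$, where
$Z$ is independent of $s$ and $P(Z=i)=(1-y)y^i$. So $s+Z$ has the stated normal
limit, and $Z$ is negligible on the scale $\sqrt{w_n}$.
\end{proof}

\section{Discussion}

For a pushed walk the results of \cite{JW} give the limit $\log\mu$ and a mean
span $o(n)$. Section \ref{sec:force} supplies the rates. At fixed force the free
energy per edge approaches its limit from below, with a difference
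$n^{-4/7+o(1)}$ on $\Hex$ and of order $n^{-2/3}$ for $d\ge5$. The span has
exponent $3/7$ and $1/3$ respectively, as anticipated in \cite{BGJL,BO1,BO2}.
Theorems \ref{th:hexgap} and \ref{th:fivegap} establish the exponent of Daoud
and de Gennes in the same two settings, and its amplitude for $d\ge5$.

Theorem \ref{th:hex} allows $u$ to be a negative power of $n$, so it confirms
the exponent $4/7$ of the force in (\ref{eq:BGJL}) as well as the exponent
$3/7$. It does not give the constants or the factor $n^{3/16}$. Theorem
\ref{th:sharp} is the complete analogue of (\ref{eq:BGJL}) in high dimensions.
It shows that the dependence on the force is fixed by $\sigma$ and by one other
number, the amount $\ell$ by which the effective width of a slab differs from
$w$. We have not tried to make $d_0$ small.

The exponents on $\Z^2$, $\Z^3$ and $\Z^4$ remain open. Our arguments start from
the size of an unconfined walk, and this has not been determined on those
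lattices.

\begin{thebibliography}{99}
\bibitem{Beaton} Beaton N R 2015 The critical pulling force for self-avoiding walks
\emph{J. Phys. A} \textbf{48} 16FT03
\bibitem{BGJL} Beaton N R, Guttmann A J, Jensen I and Lawler G F 2015 Compressed
self-avoiding walks, bridges and polygons \emph{J. Phys. A} \textbf{48} 454001
\bibitem{BO1} Bradly C J and Owczarek A L 2025 Compressed self-avoiding walks in two
and three dimensions, arXiv:2506.11433
\bibitem{BO2} Bradly C J and Owczarek A L 2026 Squeezed self-avoiding walks in boxes
and tubes, arXiv:2612.27683
\bibitem{BS} Brydges D and Spencer T 1985 Self-avoiding walk in 5 or more dimensions
\emph{Commun. Math. Phys.} \textbf{97} 125
\bibitem{DG} Daoud M and de Gennes P G 1977 Statistics of macromolecular solutions
trapped in small pores \emph{J. Physique} \textbf{38} 85
\bibitem{DCS} Duminil-Copin H and Smirnov S 2012 The connective constant of the
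honeycomb lattice equals $\sqrt{2+\sqrt2}$ \emph{Ann. Math.} \textbf{175} 1653
\bibitem{GM} Glazman A and Manolescu I 2020 Self-avoiding walk on $\Z^2$ with
Yang--Baxter weights: universality of critical fugacity and 2-point function
\emph{Ann. Inst. H. Poincar\'e Probab. Stat.} \textbf{56} 2281
\bibitem{Guttmann} Guttmann A J 2014 Analysis of series expansions for non-algebraic
singularities, arXiv:1405.5327
\bibitem{HW} Hammersley J M and Whittington S G 1985 Self-avoiding walks in wedges
\emph{J. Phys. A} \textbf{18} 101
\bibitem{HS} Hara T and Slade G 1992 Self-avoiding walk in five or more dimensions.
I. The critical behaviour \emph{Commun. Math. Phys.} \textbf{147} 101
\bibitem{HSS} Hara T, Slade G and Sokal A D 1993 New lower bounds on the
self-avoiding-walk connective constant \emph{J. Stat. Phys.} \textbf{72} 479
\bibitem{IV} Ioffe D and Velenik Y 2008 Ballistic phase of self-interacting random
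walks, in \emph{Analysis and Stochastics of Growth Processes and Interface Models}
(Oxford: Oxford University Press)
\bibitem{JW} Janse van Rensburg E J and Whittington S G 2016 Self-avoiding walks
subject to a force \emph{J. Phys. A} \textbf{49} 11LT01
\bibitem{JW2} Janse van Rensburg E J and Whittington S G 2016 Self-avoiding walks
adsorbed at a surface and subject to a force, arXiv:1602.01310
\bibitem{MS} Madras N and Slade G 1993 \emph{The Self-Avoiding Walk}
(Boston: Birkh\"auser)
\bibitem{OA1} OpenAI 2026 Mass and covering exponents for fixed-length honeycomb
walks, preprint dated 26 September 2026, \texttt{github.com/openai/math}
\bibitem{OA2} OpenAI 2026 Renewal and changes of law for critical honeycomb walks,
preprint dated 26 September 2026, \texttt{github.com/openai/math}
\bibitem{Slade87} Slade G 1987 The diffusion of self-avoiding random walk in high
dimensions \emph{Commun. Math. Phys.} \textbf{110} 661
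\bibitem{Slade} Slade G 2006 \emph{The Lace Expansion and its Applications},
Lecture Notes in Mathematics 1879 (Berlin: Springer)
\end{thebibliography}

\end{document}
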